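\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,textcomp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{openproblem}{Open Problem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cent}{\mbox{\textcent}}
\newcommand{\dollar}{\$}
\newcommand{\pth}[1]{\mathsf{path}_{#1}}

\title{Bounded-Error Quantum Finite Automata versus\\ Unbounded-Error Computation with Sublogarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we compare quantum finite automata with probabilistic Turing machines that have unbounded error, arbitrary real transition probabilities, and unlimited time. These machines were known to be weaker than quantum ones for space bounds in $o(\log\log n)$, and the quantum witness itself had unbounded error.

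Firstly, we prove a tight logarithmic space lower bound, which extends the separation to every space bound in $o(\log n)$. It also holds for quantum Turing machines with classical heads.

Secondly, we show that bounded error suffices on the quantum side. A one-way quantum finite automaton with rational amplitudes recognizes, with bounded error and in linear time, a language to which this lower bound applies.

Finally, we show that two-way quantum finite automata recognize a nonstochastic context-free language in polynomial expected time with arbitrarily small error. These results settle two open problems from Yakary{\i}lmaz's thesis.
\end{abstract}

\section{Introduction}

With unbounded error and at least logarithmic space, quantum Turing machines (QTMs) and probabilistic Turing machines (PTMs) have the same power. Watrous proved this for two QTM models with rational or algebraic amplitudes \cite{Wa99,Wa03}. Yakary{\i}lmaz \cite[Chapter 4]{Ya11} and Yakary{\i}lmaz and Say \cite{YS11} showed that the equality fails for very small space. They gave a one-way quantum finite automaton (1QFA) that recognizes a language $L_{NH}$ with unbounded error. Together with a lower bound of Freivalds and Karpinski \cite{FK94}, this yields
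\[
\mathrm{PrSPACE}(s)\subsetneq\mathrm{PrQSPACE}(s)\qquad\text{for } s\in o(\log\log n).
\]
Two of the questions left open in \cite{Ya11} are the following.
\begin{enumerate}
\item Does the separation hold for the remaining bounds in $o(\log n)$?
\item Can a constant-space quantum machine recognize a nonstochastic language with \emph{bounded} error? (See also \cite{YS10,BK19}.)
\end{enumerate}

As far as we know, both have remained open. Palindromes separate quantum automata from PTMs using $o(\log n)$ space \cite{AW02,FK94}, but only when the PTMs have bounded error. The recent separations of Say \cite{Sa26} also restrict the classical running time. Chen and Wu \cite{CW26} prove lower bounds in the cutpoint setting, but these concern the number of states of realtime automata. Our main theorem answers both questions with one language.

\begin{theorem}\label{thm:main}
There is a language $L_{rep}$ with the following properties.
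\begin{enumerate}
\item[(i)] It is recognized with bounded error by a 1QFA that has rational amplitudes and always halts within $O(n)$ steps.
\item[(ii)] Every PTM, and every QTM with classical heads, that recognizes it with unbounded error uses $\Omega(\log n)$ space, whatever its running time and transition values.
\end{enumerate}
\end{theorem}

Section \ref{sec:pre} contains the definitions.

In Section \ref{sec:lower}, we prove the lower bound. Pieces of the tape are summarized by crossing matrices, as in the work of Dwork and Stockmeyer \cite{DS90} and Remscrim \cite{Re21} on bounded error. We then count sign patterns with Warren's theorem \cite{Wr68}, following the method of Goldberg and Jerrum \cite{GJ95} for bounding VC dimension.

In Section \ref{sec:delay}, we introduce a notation for programming a quantum head. It builds on the paths of different speeds used by Kondacs and Watrous \cite{KW97}, and on the comparison of written strings by interference \cite{YFSA12}. Its delay instruction is the usual building block of lossless filters in signal processing \cite{Va93}.

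In Section \ref{sec:upper}, we give the algorithms. The automaton produces a coin whose bias, either zero or at least inverse polynomial, encodes the answer. The idea of detecting such a bias by accumulating small rotations of a qubit is due to Aaronson and Drucker \cite{AD11}. Their automaton has the small angle built into its amplitudes, and no fixed automaton that only reads the coin can detect all biases \cite{KO16}. Our main new ingredient is a way for a \emph{fixed} automaton to obtain accurate rotations, by angles that shrink with the input length, from the motion of its head. It uses nested commutators, as in the Solovay--Kitaev algorithm \cite{DN06}.

Section \ref{sec:conc} collects the consequences for space classes.

\section{Preliminaries}\label{sec:pre}

\subsection{Language Recognition and Space Classes}

We follow the notation of \cite{Ya11}. An input $w$ is placed on the tape as $\cent w\dollar$, and $f_{\mathcal M}(w)$ is the probability that $\mathcal M$ halts and accepts it. Machine $\mathcal M$ recognizes $L$ with \emph{unbounded error} if, for some real $\lambda$, $L$ equals $\{w\mid f_{\mathcal M}(w)>\lambda\}$ or $\{w\mid f_{\mathcal M}(w)\ge\lambda\}$. It recognizes $L$ with \emph{error bound} $\epsilon<\frac12$ if $f_{\mathcal M}\ge1-\epsilon$ on $L$ and $f_{\mathcal M}\le\epsilon$ outside $L$.

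$\mathrm{PrSPACE}(s)$ and $\mathrm{PrQSPACE}(s)$ are the unbounded-error classes of PTMs and QTMs in space $s$, and $\mathrm{BQSPACE}(s)$ is the bounded-error class of QTMs. The prefix ``one-way'' forbids left moves of the input head but allows stationary ones. The class $\mathrm{uS}=\mathrm{PrSPACE}(1)$ consists of the stochastic languages and their complements.

A machine \emph{uses $\Omega(\log n)$ space} if its maximum space usage on inputs of length at most $n$ is $\Omega(\log n)$. This rules out every space bound in $o(\log n)$. We write $[k]=\{1,\dots,k\}$.

\subsection{Machines with Classical Heads}\label{sec:cq}

A QTM with classical heads (CQTM) moves its heads according to measurement outcomes. Consider a set of inputs on which a PTM or CQTM uses at most $s$ work tape squares. Its state, work tape contents, and work head position span a memory $\mathbb C^N$ with $N=2^{O(s+1)}$.

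A step on a given input symbol is then described by five completely positive maps on this memory, whose sum does not increase the trace. They correspond to moving the input head left, keeping it stationary, moving it right, accepting, and rejecting. For a PTM, a transition from memory content $y$ to $y'$ with probability $p$ contributes the operation element $\sqrt p\,\ket{y'}\bra{y}$. Transitions that exceed the space bound are deleted, which has no effect on the inputs considered. The lower bound uses only this description.

\subsection{Quantum Finite Automata}

Our two-way quantum finite automata (2QFAs) are the unidirectional ones of \cite[Chapter 3]{Ya11}. Such a machine has a state set $Q$, in which each state has a fixed head direction, and a register alphabet $\Omega$, in which some symbols are accepting or rejecting. For each tape symbol $\sigma$ it has an isometry
\[
V_\sigma:\mathbb C^Q\to\mathbb C^Q\otimes\mathbb C^\Omega .
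\]
A step applies $V_\sigma$ for the scanned symbol and moves the head in the direction of the new state. The register is then observed and discarded, and the machine halts if the symbol is accepting or rejecting. The head position is not observed. Since the head movement permutes the (state, position) pairs, the machine is well-formed. A 1QFA has no left-moving states.

\subsection{The Languages}

We use two known nonstochastic context-free languages \cite{NH71,FYS10,Ya11}:
\begin{align*}
L_{NH}&=\{a^xba^{y_1}b\cdots a^{y_t}b\mid x,t,y_1,\dots,y_t\ge1,\ x=y_1+\dots+y_j\text{ for some }j\le t\},\\
L_{center}&=\{ubv\mid u,v\in\{a,b\}^*,\ |u|=|v|\}.
\end{align*}
A \emph{block} is a string $w\#$ with $w\in\{a,b\}^*$, and $\#$ is its \emph{separator}. Let $[u]_j$ denote $u$ with the subscript $j$ attached to each symbol. Over the alphabet $\{c,d\}\cup\{a_j,b_j,\#_j\mid0\le j\le8\}$, define
\[
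\mathrm{rep}(w)=c^{\ell}\,[w\#]_0\,[w\#]_1^{\ell}\,[w\#]_2^{\ell^2}\cdots[w\#]_7^{\ell^7}\,[w\#]_8\,d^{\ell},\qquad \ell=|w|+1,
\]
and let $L_{rep}=\{\mathrm{rep}(w)\mid w\in L_{center}\}$. All three languages are decidable deterministically in logarithmic space, using a constant number of counters.

\section{A Logarithmic Space Lower Bound}\label{sec:lower}

\begin{fact}[\cite{Wr68}]\label{fact:warren}
Let $F_1,\dots,F_k$ be real polynomials of degree at most $\Delta\ge1$ in $\nu\le k$ variables. At most $(4e\Delta k/\nu)^\nu$ vectors in $\{-1,1\}^k$ have the form $(\operatorname{sgn}F_1(y),\dots,\operatorname{sgn}F_k(y))$ with $y\in\mathbb R^\nu$.
\end{fact}

\begin{definition}
A language $L\subseteq\Sigma^*$ \emph{contains an index problem} if there are constants $\alpha$ and $r$ such that the following holds for every $k\ge2$. There are templates $\tau_1,\dots,\tau_k\in(\Sigma\cup\{\xi_1,\dots,\xi_r\})^*$ and, for each $S\subseteq[k]$, nonempty strings $u_{S,1},\dots,u_{S,r}\in\Sigma^*$. The string $W_{x,S}$, obtained from $\tau_x$ by replacing every $\xi_j$ with $u_{S,j}$, has length at most $k^\alpha$ and belongs to $L$ if and only if $x\in S$.
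\end{definition}

A variable may occur in a template many times. This freedom is needed for $L_{rep}$.

\begin{theorem}\label{thm:lower}
If $L$ contains an index problem, then every PTM or CQTM recognizing $L$ with unbounded error uses $\Omega(\log n)$ space.
\end{theorem}

\begin{proof}
Fix $k$, and let $s$ be the largest space used on the strings $W_{x,S}$. Describe the machine as in Section \ref{sec:cq}. Let $\mathcal H$ be the real vector space of Hermitian $N\times N$ matrices, and let $D=N^2$ be its dimension.

We first remove the effect of infinite computations. For $0<t<1$, let
\[
f_t(w)=\sum_{j\ge1}t^j\Pr[w\text{ is accepted at step }j].
\]
There are finitely many strings $W_{x,S}$. For either type of cutpoint, some number $\lambda$ therefore lies strictly between the acceptance probabilities of the members and those of the nonmembers. As $t\to1$, $f_t$ tends to the acceptance probability. So we can fix $t<1$ such that
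\begin{equation}\label{eq:sep}
f_t(W_{x,S})>\lambda\ \text{ if }x\in S,\qquad f_t(W_{x,S})<\lambda\ \text{ if }x\notin S.
\end{equation}

Cut $\cent W_{x,S}\dollar$ into $p\le k^\alpha+2$ pieces. Each substituted string is a piece, and each remaining square is a piece by itself. To a piece $u$ we associate a linear map
\[
M(u):\mathcal H^2\to\mathcal H^2\oplus\mathbb R.
\]
Its two arguments are the unnormalized memory states with which the head is placed on the first and on the last square of $u$. Its outputs are the states with which the head first leaves $u$ to the left and to the right, and the probability of accepting before leaving. Every step is weighted by $t$. Formally, each output is a sum, over finite sequences of moves, of weighted compositions of the maps of Section \ref{sec:cq}. These sums converge since $t<1$. The map $M(u)$ depends only on $u$ and has $2D(2D+1)$ real entries.

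Let $T$ be the operator on $\mathcal H^{2p}$ that applies these maps and passes whatever leaves a piece to the adjacent piece. Let $\varphi$ be the row vector that adds up the acceptance outputs, and let $v_0$ be the initial state, placed in the first piece. Splitting computations at the crossings gives
\[
f_t(W_{x,S})=\sum_{j\ge0}\varphi T^jv_0.
\]
Every visit to a piece takes at least one step. Hence $T$ maps positive semidefinite tuples to positive semidefinite tuples and multiplies their total trace by at most $t$. Decomposing a Hermitian tuple into its positive and negative parts shows that $T$ has norm at most $t$ for the trace norm. All eigenvalues of the real matrix $T$ thus have modulus less than 1, and so $\det(I-T)>0$. It follows that $f_t(W_{x,S})-\lambda$ has the sign of
\begin{equation}\label{eq:poly}
\varphi\operatorname{adj}(I-T)\,v_0-\lambda\det(I-T).
\end{equation}

Now treat the entries of $M(u_{S,1}),\dots,M(u_{S,r})$ as $\nu=2rD(2D+1)$ variables. Then (\ref{eq:poly}) is a polynomial $F_x$ of degree at most $\Delta=2D(k^\alpha+2)$, whose coefficients do not depend on $S$. By (\ref{eq:sep}), the polynomials $F_1,\dots,F_k$ attain all $2^k$ sign vectors. By Fact \ref{fact:warren}, either $k<\nu$ or $2^k\le(4e\Delta k/\nu)^\nu$. In both cases,
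\[
k\le\nu\log_2(4e\Delta k)=O\big(D^2\log(Dk)\big).
\]
Hence $D\ge k^{1/3}$ for large $k$. Since $D=2^{O(s+1)}$, we obtain $s=\Omega(\log k)$. Taking $k=\lfloor n^{1/\alpha}\rfloor$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:lower}
Every PTM or CQTM recognizing $L_{NH}$, $L_{center}$, or $L_{rep}$ with unbounded error uses $\Omega(\log n)$ space.
\end{corollary}

\begin{proof}
For $L_{NH}$, take $\tau_x=a^xb\,\xi_1$. Let $u_{S,1}=a^{y_1}b\cdots a^{y_t}b$, where the partial sums of the $y_j$ are the elements of $S\cup\{k+1\}$.

For $L_{center}$, let $u_S\in\{a,b\}^k$ have its $b$'s exactly at the positions in $S$. The string $a^{k-x}u_Sa^{x-1}$ has length $2k-1$, and its middle symbol is the $x$th symbol of $u_S$. So we take $\tau_x=a^{k-x}\xi_1a^{x-1}$.

For $L_{rep}$, use $\mathrm{rep}(a^{k-x}u_Sa^{x-1})$, which has length $O(k^8)$. The nine strings $[u_S]_0,\dots,[u_S]_8$ are the values of the variables.
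\end{proof}

This proves Theorem \ref{thm:main}(ii). It also raises the two-way lower bound of \cite{FK94} for $L_{NH}$ from $\log\log n$ to the optimal $\log n$.

\section{Quantum Automata with Delays}\label{sec:delay}

In this section, we introduce a notation that takes care of well-formedness and timing for all our algorithms.

\subsection{Definitions}

A \emph{delay program} has a finite-dimensional real memory $H$. For each tape symbol, it has a list of $\kappa$ instructions, whose places are called \emph{slots}. On each square, the list of the scanned symbol is executed and the head then moves right. There are two kinds of instructions.
\begin{itemize}
\item A \emph{gate} is a family of rational matrices $\{K_\omega\}_{\omega\in\Omega}$ with $\sum_\omega K_\omega^{\mathrm T}K_\omega=I$. It applies $K_\omega$ to the memory and writes $\omega$. One register symbol is \emph{blank}. All others, including the halting symbols, are \emph{signals}.
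\item A \emph{delay} is given by a rational orthogonal projection $P$. It splits the memory vector $\psi$ into $P\psi$, which waits for one \emph{tick}, and $(I-P)\psi$, which does not wait.
\end{itemize}
Moving the head also takes one tick, and nothing else takes time.

A \emph{branch} chooses an $\omega$ at each gate, and $P$ or $I-P$ at each delay. Its vector is obtained by applying the chosen matrices to the initial memory vector. Its \emph{history} is the list of its signals, each with the tick and the slot at which it was written. The probability of a history ending in a signal is the squared norm of the sum of the vectors of the branches having that history. Here branches that write the last signal on different squares count as orthogonal.

\subsection{Basic Facts}

\begin{lemma}\label{lem:impl}
Every delay program is implemented, with the same probabilities, by a 1QFA with rational amplitudes in which every branch spends $O(1)$ steps on each square.
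\end{lemma}

\begin{proof}
The state space is the complexification of the tensor product of $H$ with the span of vectors $g_j$ ($j\in\mathbb Z_\kappa$) and $e_{j,i}$ ($j,i\in[\kappa]$). The states with component $g_0$ move right, and all others are stationary. The initial component is $g_0$. Slot $j$ of the list of $\sigma$ defines $V_\sigma$ on $H\otimes\operatorname{span}\{g_{j-1},e_{j,1},\dots,e_{j,\kappa}\}$ as follows.
\begin{itemize}
\item A gate sends $\psi\otimes g_{j-1}$ to $\sum_\omega K_\omega\psi\otimes g_j\otimes\ket\omega$. It fixes $\psi\otimes e_{j,i}$, writing a blank.
\item A delay writes a blank and keeps $\psi$. For $\psi$ in the kernel of $P$, it sends $g_{j-1}$ to $g_j$ and fixes each $e_{j,i}$. For $\psi$ in the range of $P$, it acts by
\[
g_{j-1}\mapsto e_{j,1}\mapsto\cdots\mapsto e_{j,\kappa}\mapsto g_j.
\]
\end{itemize}
In both cases we obtain a rational isometry into $H\otimes\operatorname{span}\{g_j,e_{j,1},\dots,e_{j,\kappa}\}\otimes\mathbb C^\Omega$. These target spaces are orthogonal for different $j$, so $V_\sigma$ is an isometry.

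Each slot takes one step, and each wait takes $\kappa$ further steps. A gate executed in slot $j$ after $\tau$ ticks is therefore executed at step $\kappa\tau+j$. Thus two branches write the same sequence of register symbols exactly when they have the same history. The claim follows by linearity.
\end{proof}

We use the following conventions.
\begin{itemize}
\item Lists are padded with identity gates. An instruction may be conditioned on the basis state of another part of the memory.
\item A gate may be specified on only some basis vectors, provided that their images in $H\otimes\mathbb R^\Omega$ are orthonormal. Each remaining basis vector is fixed, and writes a signal of its own.
\item A measurement, a reset, or any deterministic update is performed by writing the old basis state as a signal.
\item The Hadamard transform is the gate with two equal elements $\frac12\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. We can therefore prepare and measure $\ket\pm=(\ket0\pm\ket1)/\sqrt2$.
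\item Random choices with rational probabilities are available, since every nonnegative rational is a sum of four rational squares.
\end{itemize}

Our memory consists of a classical control, a work memory, and one qubit called the \emph{accumulator}. A \emph{procedure} starts on the first square of a block and runs over a fixed number of blocks, either one or two. In the last slot of its last separator, every branch executes an \emph{end gate}. This gate writes a signal, measures the work memory, updates the control, and prepares the work memory for the next procedure.

All branches that write this signal are on the same square, so the head position is classical again. A procedure therefore acts as an ordinary quantum operation with classical outcomes on the accumulator, and the control can call procedures in sequence. To combine several procedures, we concatenate their lists, condition each on the control, and give them a common end gate.

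We keep track of waiting with a variable $z$. A delay then acts as
\[
W_P(z)=I-P+zP,\qquad W_P(e^{i\theta})=e^{i\theta P}.
\]
Suppose that the branches writing no signal before the end gate apply $K(z)=\sum_tK_tz^t$ to the accumulator. Different values of $t$ give different histories. By Parseval's identity, these branches together contribute
\begin{equation}\label{eq:parseval}
\sum_tK_t\rho K_t^\dagger=\frac1{2\pi}\int_{-\pi}^{\pi}K(e^{i\theta})\,\rho\,K(e^{i\theta})^\dagger\,d\theta .
\end{equation}
Thus $\theta$ behaves like a random angle that is common to all delays of one procedure.

A \emph{filter step} uses a work qubit in state $\ket0$ and a \emph{mode}, which is \emph{in} or \emph{out}. It does nothing in mode \emph{out}. In mode \emph{in}, it applies the delay $\ket-\bra-$ to the work qubit, which gives
\[
\ket0\mapsto\frac{1+z}2\ket0+\frac{1-z}2\ket1 .
\]
A gate then leaves the first component unchanged, writing a blank. On the second component it writes a signal, resets the qubit, and changes the mode to \emph{out}.

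\section{Bounded Error Results}\label{sec:upper}

In Sections \ref{sec:coin}--\ref{sec:amp}, the tape holds an infinite sequence of blocks $w_1\#w_2\#\cdots$, each of length $\ell$ including its separator. We assume that the sequence is either \emph{positive}, meaning that all $w_j$ are in $L_{center}$, or \emph{negative}, meaning that none is.

\subsection{A Coin with Polynomially Small Bias}\label{sec:coin}

\begin{lemma}\label{lem:coin}
There is a procedure on two blocks that does not touch the accumulator and returns a value in $\{-1,1\}$ with expectation $\beta$, where:
\begin{itemize}
\item $\beta=0$ on negative sequences;
\item on positive sequences, $\beta$ depends only on $\ell$, and $|\beta|\ge\ell^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Number the squares $1,\dots,2\ell$, and let the head be on square 1 at tick 1. A work bit, flipped at each separator, distinguishes the two blocks. A path qubit starts in $(\ket{\pth1}+\ket{\pth2})/\sqrt2$, and the mode starts as \emph{in}.
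\begin{enumerate}
\item On each square of the first block, $\pth1$ begins by waiting one tick if it is already \emph{out}. On a letter, it then performs two filter steps. Its signal is $\star$ if it is written by the first filter step on a $b$, and is $\circ$ otherwise. If it is still \emph{in} on the separator, it writes $\circ$ and goes \emph{out}. It never waits in the second block.
\item $\pth2$ never waits in the first block. On the first separator it writes $\star$, in the slot that $\pth1$ uses for $\star$, and goes \emph{out}. It waits one tick on each square of the second block.
\item On the second separator, the memories of the two paths differ only in the path qubit. The end gate measures this qubit in the basis $\ket\pm$ and returns the sign.
\end{enumerate}

Let $\psi_1$ and $\psi_2$ be the amplitude vectors of the two paths, indexed by the signal written (with its tick and slot) and the tick of the end gate. They are real unit vectors. The two outcomes have probabilities $\|\psi_1\pm\psi_2\|^2/4$, so $\beta=\langle\psi_1,\psi_2\rangle$.

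The second path has a single history: it writes $\star$ at tick $\ell$ and ends at tick $3\ell$. Consider a branch of $\pth1$ that writes $\star$ at tick $\ell$, on square $m$. It makes $2\ell-m$ further moves and waits $\ell-m$ more times, so it ends at tick $4\ell-2m$. This equals $3\ell$ only if $m=\ell/2$. Hence $\beta=0$ unless $\ell$ is even and square $\ell/2$ holds a $b$, which is exactly the positive case.

In that case, the branch passes $2m-2$ filter steps and goes \emph{out} at the next one, having waited $\ell-m=m$ ticks. Thus $\beta$ is the coefficient of $z^m$ in $\left(\frac{1+z}2\right)^{2m-2}\frac{1-z}2$, namely
\[
\beta=2^{1-2m}\left[\binom{2m-2}{m}-\binom{2m-2}{m-1}\right]=-\frac{2^{1-2m}}m\binom{2m-2}{m-1}.
\]
Since $\binom{2m-2}{m-1}\ge4^{m-1}/(2m-1)$, we get $|\beta|\ge\frac1{2m(2m-1)}\ge\ell^{-2}$.
\end{proof}

\subsection{Small Rotations from Fixed Amplitudes}

The \emph{filter procedure} starts in mode \emph{in} and performs one filter step on each of the $\ell$ squares of a block. The block is \emph{passed} if the mode is still \emph{in} at the end. The passing branches have amplitude $\left(\frac{1+z}2\right)^\ell$. Define a measure on $[-\pi,\pi]$ and its moments by
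\[
d\mu(\theta)=\cos^{2\ell}(\theta/2)\,\frac{d\theta}{2\pi},\qquad \mu_j=\int|\theta|^j\,d\mu .
\]
By (\ref{eq:parseval}), the block is passed with probability $\mu_0\le\frac12$. We have $\cos^{2\ell}(\theta/2)\le e^{-\ell\theta^2/4}$ on $[-\pi,\pi]$, and $\cos^{2\ell}(\theta/2)\ge1-\ell\theta^2/4\ge\frac34$ for $|\theta|\le\ell^{-1/2}$. Therefore, for each fixed $j$,
\begin{equation}\label{eq:moments}
\mu_j=\Theta\big(\ell^{-(j+1)/2}\big).
\end{equation}

We describe the accumulator by its Bloch vector $v=(v_x,v_y,v_z)$, so that $\ket0$ corresponds to $e_z=(0,0,1)$. Let $G$ be the antisymmetric matrix with $Gv=(v_z,0,-v_x)$. It generates the rotations about the $y$-axis.

\begin{lemma}\label{lem:rot}
There is a smooth function $R:[-\pi,\pi]\to SO(3)$, independent of $\ell$, such that
\[
R(\theta)=I+\theta^6G+O(|\theta|^7)
\]
and the following holds. For each $\eta\in\{-1,1\}$, some procedure on one block acts on the Bloch vector, averaged over its histories, as
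\[
I+\int\big(R(\theta)^\eta-I\big)\,d\mu .
\]
\end{lemma}

\begin{proof}
On the accumulator, let $P=\ket0\bra0$ and $P'=\ket+\bra+$. Put $A=W_P(z)$, and define
\[
U_1=W_{P'}(z),\qquad U_{j+1}=AU_jA^{-1}U_j^{-1}.
\]
These matrices are unitary for $z=e^{i\theta}$, and
\[
U_{j+1}-I=[A-I,\,U_j-I]\,A^{-1}U_j^{-1}.
\]
By induction, $U_j=I+(i\theta)^jB_j+O(|\theta|^{j+1})$, where $B_1=P'$ and $B_{j+1}=[P,B_j]$. Commuting with $P$ removes the diagonal of a matrix and negates its lower left entry. Hence $B_6=\frac12(\ket0\bra1-\ket1\bra0)=\frac i2Y$, where $Y$ is the Pauli matrix, and
\[
U_6=I-\tfrac i2\theta^6Y+O(|\theta|^7).
\]
Let $R(\theta)$ be the rotation of Bloch vectors induced by $U_6(e^{i\theta})$. It has the stated expansion.

For any projection $E$, we have $W_E(z)^{-1}=z^{-1}W_{I-E}(z)$. So a fixed sequence of delays applies $z^qU_6^\eta$ for some constant $q$. Run the filter procedure, and execute this sequence in mode \emph{in}, after the last filter step and before the end gate.

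By (\ref{eq:parseval}), the passing histories contribute $\int U_6^\eta\rho\,U_6^{-\eta}\,d\mu$. Every other history multiplies the accumulator by a scalar, and these histories have total probability $1-\mu_0$. They contribute $(1-\mu_0)\rho$. Adding the two contributions proves the lemma.
\end{proof}

\subsection{Probability Amplification}\label{sec:amp}

The sign of the rotation will be chosen by the coin. The resulting drift has order $|\beta|\mu_6$, while the noise has the smaller order $\mu_{12}$. We stop at a rate that lies between these two.

\begin{lemma}\label{lem:amp}
For every $\epsilon>0$, there is a delay program that decides whether the sequence is positive or negative with error at most $\epsilon$. It reads an expected $O(\ell^6)$ blocks, and it reads more than $\ell^7$ blocks with probability at most $\epsilon$.
\end{lemma}

\begin{proof}
A \emph{run} sets the accumulator to $\ket0$ and repeats the following round.
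\begin{enumerate}
\item Apply the filter procedure to twelve blocks. If all twelve are passed, measure the accumulator in the standard basis and return the outcome.
\item Toss the coin of Lemma \ref{lem:coin}, obtaining $\eta$.
\item Apply the procedure of Lemma \ref{lem:rot} with this $\eta$.
\end{enumerate}
Each round reads at most 15 blocks. Independently of the accumulator and of earlier rounds, it stops the run with probability
\[
\gamma=\mu_0^{12}=\Theta(\ell^{-6}),\qquad \gamma\le\tfrac12 .
\]

Let $\Phi$ be the average action of steps 2 and 3 on the Bloch vector, and write $J=R(\theta)-I$. Since $R^{-1}=R^{\mathrm T}$, we have $J+J^{\mathrm T}=-J^{\mathrm T}J=O(\theta^{12})$. Moreover, $J-J^{\mathrm T}=2\theta^6G+O(|\theta|^7)$. Therefore
\begin{equation}\label{eq:drift}
\Phi-I=\int\Big(\frac{1+\beta}2J+\frac{1-\beta}2J^{\mathrm T}\Big)d\mu
=\beta\mu_6G+O\big(\mu_{12}+|\beta|\mu_7\big).
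\end{equation}
The average Bloch vector at the time of the measurement is
\[
v=\sum_{j\ge0}\gamma(1-\gamma)^j\Phi^je_z .
\]
It satisfies $\|v\|\le1$ and $v=\gamma e_z+(1-\gamma)\Phi v$, which we rewrite as
\begin{equation}\label{eq:fix}
(1-\gamma)(\Phi-I)v=\gamma(v-e_z).
\end{equation}
The run returns 1 with probability $(1-v_z)/2$.

If the sequence is negative, then $\beta=0$. By (\ref{eq:moments})--(\ref{eq:fix}),
\[
\|v-e_z\|=O(\mu_{12}/\gamma)=O(\ell^{-1/2}).
\]
So the run returns 1 with probability $O(\ell^{-1/2})$.

If the sequence is positive, then $|\beta|\mu_6=\Omega(\ell^{-11/2})$. Equation (\ref{eq:fix}) gives $\|(\Phi-I)v\|\le4\gamma$. By (\ref{eq:drift}) and (\ref{eq:moments}),
\[
|v_z|\le\|Gv\|=O\Big(\frac{\gamma+\mu_{12}}{|\beta|\mu_6}+\frac{\mu_7}{\mu_6}\Big)=O(\ell^{-1/2}).
\]
So the run returns 1 with probability $\frac12+O(\ell^{-1/2})$.

Choose $K$ with $(2/3)^K\le\epsilon$. The program performs $K$ runs and answers ``positive'' if any of them returns 1. For sufficiently large $\ell$, a run returns 1 with probability at least $\frac13$ in the positive case and at most $\epsilon/K$ in the negative case. The error is then at most $\epsilon$. The runs read an expected number of at most $15K/\gamma=O(\ell^6)$ blocks, so Markov's inequality gives the last claim for large $\ell$.

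Let $\ell_0$ be a constant from which on these estimates hold. Before the runs, the program reads one block with its classical control. If $\ell<\ell_0$, it answers at once by table lookup.
\end{proof}

\subsection{A Two-Way Automaton for the Center Language}

\begin{theorem}\label{thm:center}
For every $\epsilon\in(0,\frac12)$, $L_{center}$ is recognized with error bound $\epsilon$, in expected time $O(n^7)$, by a 2QFA with rational amplitudes.
\end{theorem}

\begin{proof}
Implement the program of Lemma \ref{lem:amp} as in Lemma \ref{lem:impl}, and add a direction bit to the state. The states with component $g_0$ move in the indicated direction. Both end-markers are treated as separators, and the bit is flipped in the last step on an end-marker. The flip is a permutation of the states, so every $V_\sigma$ remains an isometry.

After an initialization on $\cent$, the machine reads $w\#w^{\mathrm r}\#w\#\cdots$ on input $w$, where $w^{\mathrm r}$ is the reverse of $w$. Since $L_{center}$ is closed under reversal, this sequence is positive if $w\in L_{center}$ and negative otherwise.

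The squares of any two consecutive blocks correspond to distinct (position, direction) pairs. A procedure covers at most two blocks, so its branches interfere exactly as they do on the infinite tape. Each block takes $O(\ell)$ steps, where $\ell=n+1$. The theorem now follows from Lemma \ref{lem:amp}.
\end{proof}

\subsection{A One-Way Automaton Running in Linear Time}

A one-way head cannot reread its input, but a member of $L_{rep}$ contains enough copies of the block for Lemma \ref{lem:amp}. It remains to verify that the input has this form.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We use \emph{comparison tests} of the following kind. On $\cent$, the computation splits into $\pth1$ and $\pth2$ with equal amplitudes. On each input symbol, a path may wait one tick and may write one signal, in a fixed slot. These actions depend only on the path and the symbol. On $\dollar$, the path qubit is measured in the basis $\ket\pm$, and the test accepts on outcome $+$.

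Each path has a single history, which includes its arrival time at $\dollar$. The test accepts with probability 1 if the two histories coincide, and with probability $\frac12$ otherwise.

We define ten tests.
\begin{itemize}
\item Test A checks deterministically the following regular condition. The input has the form $c^pX_0X_1\cdots X_8d^q$ with $p,q\ge1$, each $X_j$ is a nonempty sequence of blocks with subscript $j$, and $X_0$ and $X_8$ are single blocks.

\item Test B is a comparison test. $\pth1$ waits on each $c$, and writes each symbol of $X_0\cdots X_7$ without its subscript. $\pth2$ writes each symbol of $X_1\cdots X_8$ without its subscript, and waits on each $d$.

\item Test C$_j$, for $0\le j\le6$, is a comparison test in which the paths write nothing before $\dollar$. $\pth1$ waits on each symbol with subscript $j$, and $\pth2$ waits on each $\#_{j+1}$.

\item Test D skips the initial $c$'s and runs the program of Lemma \ref{lem:amp} with $\epsilon=\frac1{20}$, ignoring subscripts. It accepts if the answer is ``positive''. It rejects if the answer is ``negative'', or if it meets $c$, $d$, or $\dollar$ before it has an answer.
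\end{itemize}

Suppose that the input passes Test A. In Test B, each path writes its signals at consecutive ticks. Counting from the tick at which $\pth2$ enters $X_0$, the first signal of $\pth1$ comes after $p$ ticks, and that of $\pth2$ comes after $|X_0|$ ticks. The paths arrive at $\dollar$ together if and only if $p=q$. So their histories coincide if and only if
\[
p=q=|X_0|\quad\text{and}\quad X_0\cdots X_7=X_1\cdots X_8\ \text{ up to subscripts}.
\]
The second condition says that every block equals the next one, that is, all blocks are equal.

In Test C$_j$, the histories coincide if and only if $X_{j+1}$ has exactly $|X_j|$ blocks. If all blocks have length $\ell$, these seven conditions say that $X_j$ has $\ell^j$ blocks for each $j\le7$.

Consequently, the strings $\mathrm{rep}(w)$ with $w\in\{a,b\}^*$ pass Tests A, B, and C$_0$--C$_6$ with certainty. Every other string fails one of these tests with probability at least $\frac12$.

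The string $\mathrm{rep}(w)$ has more than $\ell^7$ blocks. On it, Test D runs out of blocks with probability at most $\frac1{20}$, and so it decides whether $w\in L_{center}$ with error at most $\frac1{10}$.

If one of the ten tests is chosen uniformly at random, members of $L_{rep}$ are accepted with probability at least $\frac{99}{100}$, and nonmembers with probability at most $\frac{95}{100}$. Our automaton does this with probability $\frac{50}{97}$ and rejects otherwise. It accepts members with probability at least $\frac{99}{194}$ and nonmembers with probability at most $\frac{95}{194}$. Its error bound is therefore $\frac{95}{194}<\frac12$.

Every branch halts on $\dollar$ at the latest. By Lemma \ref{lem:impl}, the automaton has rational amplitudes and halts within $O(n)$ steps.
\end{proof}

\section{Conclusion}\label{sec:conc}

CQTMs are a special case of QTMs, and they simulate PTMs exactly in the same space \cite[Chapter 3]{Ya11}. Theorem \ref{thm:main} therefore gives the following two corollaries.

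\begin{corollary}
For every space bound $s\in o(\log n)$,
\[
\text{one-way-}\mathrm{BQSPACE}(1)\not\subseteq\mathrm{PrSPACE}(s)
\qquad\text{and}\qquad
\mathrm{PrSPACE}(s)\subsetneq\mathrm{PrQSPACE}(s).
\]
\end{corollary}

\begin{corollary}
For every space bound in $o(\log n)$, QTMs with a quantum input head recognize strictly more languages than CQTMs, both with bounded and with unbounded error.
\end{corollary}

From Theorem \ref{thm:center} and Corollary \ref{cor:lower}, we also obtain a context-free witness.

\begin{corollary}
$L_{center}\in\mathrm{BQSPACE}(1)\setminus\mathrm{uS}$.
\end{corollary}

Theorem \ref{thm:main} is tight in two respects. The logarithmic bound cannot be raised, since $L_{rep}$ is in deterministic logarithmic space. The one-way head cannot be replaced by a realtime one, since realtime QFAs recognize only languages in uS even with unbounded error \cite{Ya11}.

The error bound of our one-way automaton is close to $\frac12$, and we obtain arbitrarily small error only with a two-way head. Our automata also use the general quantum operations of \cite{Ya11}, whereas the unbounded-error automaton for $L_{NH}$ given there has the restricted measurements of \cite{KW97}. This leaves the following questions.

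\begin{openproblem}
Is there a language outside uS that 1QFAs recognize with every error bound $\epsilon>0$?
\end{openproblem}

\begin{openproblem}
Can a two-way automaton with the restricted measurements of Kondacs and Watrous recognize a language outside uS with bounded error?
\end{openproblem}

\end{document}
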